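\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\title[Optimal constants in Yau's gradient estimate]{Yau's Gradient Estimate with Optimal Universal Constants on Alexandrov and RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{abstract}
We prove that a positive harmonic function on a domain $\Omega$ of an $n$-dimensional Alexandrov space with Ricci curvature $\gs-K$, or of any $RCD^*(-K,n)$ space, satisfies
$$|\nabla\log u|\ls\sqrt{(n-1)K}+\frac{\pi}{2}\cdot\frac{n}{{\rm dist}(\cdot,\partial\Omega)}.$$
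The factor $\pi/2$ is optimal, even on smooth manifolds of positive Ricci curvature. We also show that the sharp Euclidean estimate fails under nonnegative Ricci curvature in every dimension $n\gs4$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the function theory of spaces with a lower Ricci curvature bound rests on the following estimate.

\begin{thm}[Yau \cite{y75}, Cheng--Yau \cite{cy75}]\label{thm1.1}
Let $M$ be a complete $n$-dimensional Riemannian manifold with $Ric\gs-K$, $K\gs0$. If $u$ is positive and harmonic on $B_p(R)$, then
$$\sup_{B_p(R/2)}|\nabla\log u|\ls C(n)\Big(\sqrt K+\frac1R\Big).$$
\end{thm}

Zhang and Zhu \cite{zz12} extended this to Alexandrov spaces with $Ric\gs-K$ in the sense of \cite{zz10}. Their constant depends on $n$ and on $\sqrt K\,{\rm diam}(\Omega)$, where $\Omega$ is the domain of $u$. Hua and Xia \cite{hx} removed the second dependence, and Jiang \cite{j14} obtained a gradient estimate on $RCD^*(-K,n)$ spaces. On these spaces Zhang and Zhu \cite{zz16} later proved the bound
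$$\sup_{B_p(R/2)}|\nabla\log u|\ls\sqrt{\frac{1+\beta}{1-\beta}(n-1)K}+\frac{C(n)}{\sqrt{\beta(1-\beta)}\,R},\qquad 0<\beta<1.$$
On manifolds, the sharp curvature term $\sqrt{(n-1)K}$ appears in the local estimate of Li and Wang \cite{lw}. Munteanu \cite{mu} showed that the remainder decays exponentially in $\sqrt KR$.

These results leave open the best coefficient of $1/R$. Let $C_n$ be the least constant such that
$$|\nabla\log u|(p)\ls C_n/R$$
for every positive harmonic function on a ball $B_p(R)$ of a complete $n$-manifold with $Ric\gs0$. In $\R^n$ the sharp estimate is
\begin{equation}\label{eq1.1}
|\nabla\log u|(x)\ls\frac{n-1}{R-|px|}+\frac1{R+|px|},
\end{equation}
so $C_n\gs n$. Xu \cite{xu} proved \eqref{eq1.1} on surfaces of nonnegative curvature, which gives $C_2=2$; see also Hu--Xu--Yu \cite{hxy}. The question whether \eqref{eq1.1} holds under $Ric\gs0$ in higher dimensions comes from \cite{xu} and is stated by Hu and Yu \cite{hy}, who proved $C_n\ls4n-6$ for $n\gs3$. A stochastic approach to such bounds is due to Arnaudon, Driver and Thalmaier \cite{adt}.

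Our first result is the following.

\begin{thm}\label{thm1.2}
Let $K\gs0$ and $n\gs2$. Let $M$ be an $n$-dimensional Alexandrov space without boundary and with $Ric\gs-K$ or, more generally, an $RCD^*(-K,n)$ space $($where $n$ need not be an integer$)$. If $u$ is a positive harmonic function on an open set $\Omega\subset M$, then
\begin{equation}\label{eq1.2}
|\nabla\log u|(x)\ls\sqrt{(n-1)K}+\frac\pi2\cdot\frac{n}{{\rm dist}(x,M\setminus\Omega)}
\end{equation}
for almost all $x\in\Omega$.
\end{thm}

The first term is attained in every dimension, by the function $x_n^{n-1}$ on the hyperbolic half-space. The second result says that $\pi/2$ cannot be replaced by a smaller number either.

\begin{thm}\label{thm1.3}
We have $\lim_{n\to\infty}C_n/n=\sup_{n\gs2}C_n/n=\pi/2$.
\end{thm}

Thus \eqref{eq1.1} is false in high dimensions. A different construction shows that it fails from dimension four on.

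\begin{thm}\label{thm1.4}
For every $n\gs4$ there are a smooth metric on $\Sp^n$ with $Ric>0$, a point $p$, and a positive harmonic function $u$ on $B_p(1)$ such that $|\nabla\log u|(p)>n$. Hence $n<C_n\ls\pi n/2$.
\end{thm}

We do not determine $C_n$ for any individual $n\gs3$, and we do not know whether $C_3=3$.

Let us describe the method. The earlier proofs apply the Bochner formula to $\log u$ and localize with a prescribed cut-off function. We choose the cut-off function $\psi$ as the extremal of a Hardy type inequality. It then solves a Schr\"odinger equation, and the Bochner formula can be applied a second time, to a combination of $\log\psi$ and $\log u$. The two formulas combine into one identity, in which the distance function is differentiated only once.

The use of two Bochner formulas against a common density is modelled on the calculus of entropic interpolations; see L\'eonard \cite{le} and Gigli--Tamanini \cite{gt}. The gain from $n$ to $n-1$ in the curvature term is a form of Yau's refined Kato inequality.

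The number $\pi/2$ is the ratio of a semicircle to its diameter. In high dimensions, the value at $p$ of a harmonic function with a pole is governed by a thin neighborhood of the semicircles that join $p$ to the pole. In the examples for Theorem \ref{thm1.3} we stretch the metric inside these semicircles until they are almost shortest paths.

Section 2 recalls the calculus that we need. Section 3 contains the Bochner type formula, and Section 4 the proof of Theorem \ref{thm1.2}. Theorems \ref{thm1.3} and \ref{thm1.4} are proved in Section 5.

\section{Preliminaries}

In Sections 2--4, $(M,|\cdot\cdot|,{\rm vol})$ is an $RCD^*(-K,n)$ space \cite{eks} whose measure has full support, with $K\gs0$ and $2\ls n<\infty$. Integrals are taken with respect to ${\rm vol}$. We write $Lip_0(U)$ for the Lipschitz functions with compact support in $U$.

The Alexandrov spaces in Theorem \ref{thm1.2} are of this kind. Indeed, they satisfy $CD(-K,n)$ by \cite{pet} and the appendix of \cite{zz10}, and their Sobolev space $W^{1,2}$ is a Hilbert space \cite{kms}.

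\subsection{Elliptic regularity}
The space $M$ is proper, geodesic and locally doubling, and it supports a local Poincar\'e inequality. We use the following known facts on a ball $B$.
\begin{itemize}
\item[(a)] The embedding $W_0^{1,2}(B)\subset L^2(B)$ is compact \cite{hk}.
\item[(b)] A nonnegative weak solution of $\Delta\psi=V\psi$ with $V\in L^\infty_{loc}(B)$ either vanishes identically or is locally bounded above and away from zero. This is Moser's Harnack theory; see \cite{st}.
\item[(c)] If $f\in W^{1,2}_{loc}(B)$ and $\Delta f\in L^\infty_{loc}(B)$, then $f$ is locally Lipschitz \cite{j14,jky}.
\end{itemize}

\subsection{Hessians and the Bochner inequality}
Let $\mathscr T$ be the space of locally Lipschitz functions $f$ on $B$ with $\Delta f\in L^\infty_{loc}\cap W^{1,2}_{loc}$. By means of the cut-off functions of \cite{ams,mn}, such a function agrees on any compact subset of $B$ with a test function in the sense of Savar\'e \cite{sa} and Gigli \cite{gi}. It therefore has a symmetric Hessian $H_f\in L^2_{loc}$. For $f,g\in\mathscr T$ we have $\ip{\nabla f}{\nabla g}\in W^{1,2}_{loc}$ and
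\begin{equation}\label{eq2.1}
d\ip{\nabla f}{\nabla g}=H_f(\nabla g,\cdot)+H_g(\nabla f,\cdot).
\end{equation}
In particular, $\log f\in\mathscr T$ whenever $0<f\in\mathscr T$.

For $f,g\in\mathscr T$ and $\varphi\in Lip_0(B)$, put
$$\Gamma_2(f,g;\varphi)=-\int\Big(H_f(\nabla g,\nabla\varphi)+\varphi\ip{\nabla g}{\nabla\Delta f}\Big).$$
Han \cite[Proposition 3.2 and Theorem 3.3]{han} proved that the local dimension $d$ of the tangent module is at most $n$, and that for $\varphi\gs0$
\begin{equation}\label{eq2.2}
\Gamma_2(f,f;\varphi)\gs\int\varphi\Big(|H_f|^2+\frac{(\Delta f-\tr H_f)^2}{n-d}-K|\nabla f|^2\Big).
\end{equation}
Where $d=n$, one has $\Delta f=\tr H_f$ and the middle term is read as zero.

\begin{lem}\label{lem2.1}
{\rm(i)} $\Gamma_2(f,g;\varphi)$ is symmetric in $f$ and $g$.

{\rm(ii)} Let $\eta\in Lip_0(B)$, let $\rho\gs0$ be locally Lipschitz, and let $T$ be a locally bounded symmetric $2$-tensor. Then
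$$\Gamma_2(f,f;\eta^2\rho)+2\int\rho\eta\ip{H_f}{T}\gs\int\rho\Big(\frac{(\eta\Delta f+\tr T)^2}n-|T|^2-K\eta^2|\nabla f|^2\Big).$$
\end{lem}

\begin{proof}
(i) By density in $W^{1,2}$, we may take $\varphi\in\mathscr T$ with compact support. By \eqref{eq2.1},
$$H_g(\nabla f,\nabla\varphi)-H_f(\nabla g,\nabla\varphi)=\ip{\nabla f}{\nabla\ip{\nabla g}{\nabla\varphi}}-\ip{\nabla g}{\nabla\ip{\nabla f}{\nabla\varphi}}.$$
After two integrations by parts, the integral of the right side becomes
$\int\varphi\,(\ip{\nabla g}{\nabla\Delta f}-\ip{\nabla f}{\nabla\Delta g})$. This proves (i).

(ii) Combine \eqref{eq2.2} with the Cauchy--Schwarz inequality
\[|\eta H_f+T|^2+\frac{\eta^2(\Delta f-\tr H_f)^2}{n-d}\gs\frac{(\eta\Delta f+\tr T)^2}{n}.\qedhere\]
\end{proof}

\section{A Bochner type formula for two functions}

In this section and the next, $u$ is positive and harmonic on a neighborhood of the closure of $B=B_p(R)$. We write
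$$m=n-1,\qquad \ell=R\sqrt{mK},\qquad s(x)=R-|px|,$$
$$v=\log u,\qquad a=\nabla v,\qquad Q=|a|^2.$$
Then $v\in\mathscr T$, $\Delta v=-Q$, and $Q$ is bounded on $B$.

Let $\mathscr H\subset W_0^{1,2}(B)$ be the completion of $Lip_0(B)$ in the norm $(\|\nabla\psi\|_2^2+\|\psi/s\|_2^2)^{1/2}$. Testing $\Delta v=-Q$ with $\psi^2$ gives, for all $\psi\in\mathscr H$,
\begin{equation}\label{eq3.1}
\int Q\psi^2=2\int\psi\ip a{\nabla\psi},\qquad\text{and so}\qquad\|\psi a\|_2\ls2\|\nabla\psi\|_2.
\end{equation}

For the rest of this section, suppose that $0\ls\psi\in\mathscr H$ satisfies $\|\psi/s\|_2=1$ and
\begin{equation}\label{eq3.2}
-4\Delta\psi=\Big(\mu Q-\frac c{s^2}\Big)\psi\quad\text{on }B,
\end{equation}
with constants $\mu>1$ and $c>0$. By (b) and (c), $\psi$ is positive and belongs to $\mathscr T$. The function $z=2\log\psi\in\mathscr T$ satisfies
\begin{equation}\label{eq3.3}
-2\Delta z=|\nabla z|^2+\mu Q-cs^{-2}.
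\end{equation}
We abbreviate $[F]=\int_BF\psi^2$. For a parameter $t\in(0,1]$, put
$$\tau=1-t,\qquad\gamma=\mu-\tau^2,\qquad h=z-\tau v,$$
$$X=2\tau a-\nabla z,\qquad \xi=a+\frac\tau\gamma\nabla h.$$

\begin{lem}[Bochner type formula]\label{lem3.1}
Let $\eta\in Lip_0(B)$, and write $\Gamma(f)=\Gamma_2(f,f;\eta^2\psi^2)$. Then
\begin{equation}\label{eq3.4}
\begin{split}
\gamma\Gamma(v)&+2\gamma[\eta H_v(\xi,\nabla\eta)]-2t\mu[\eta^2H_v(a,a)]\\
&+\Gamma(h)-2[\eta H_h(X,\nabla\eta)]=-c\,[\eta^2s^{-3}\ip X{\nabla s}].
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We have $\nabla(\eta^2\psi^2)=\psi^2(2\eta\nabla\eta+\eta^2\nabla z)$ and $d\Delta v=-2H_v(a,\cdot)$. Since $2a-\nabla z=X+2ta$, the definition of $\Gamma_2$ gives
\begin{equation}\label{eq3.5}
\Gamma(v)=[\eta^2H_v(a,X)]+2t[\eta^2H_v(a,a)]-2[\eta H_v(a,\nabla\eta)].
\end{equation}
By \eqref{eq3.3}, $-d\Delta z=H_z(\nabla z,\cdot)+\mu H_v(a,\cdot)+cs^{-3}ds$. Hence
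$$\Gamma_2(z,2\tau v-z;\eta^2\psi^2)=-2[\eta H_z(X,\nabla\eta)]+\mu[\eta^2H_v(a,X)]+c[\eta^2s^{-3}\ip X{\nabla s}].$$
As $z=\tau v+h$ and $2\tau v-z=\tau v-h$, Lemma \ref{lem2.1}(i) shows that the left side equals $\tau^2\Gamma(v)-\Gamma(h)$. Now eliminate $[\eta^2H_v(a,X)]$ by \eqref{eq3.5}, and use $H_z=\tau H_v+H_h$ and $\mu a-\tau X=\gamma\xi$.
\end{proof}

We next turn \eqref{eq3.4} into an inequality between numbers. Set $b=\nabla z-a$ and
$$\alpha=[Q]^{1/2},\qquad Y=[|\nabla z|^2]^{1/2}=2\|\nabla\psi\|_2,\qquad\beta=[|b|^2]^{1/2}.$$
By \eqref{eq3.1}, $[\ip ab]=0$, so $Y^2=\alpha^2+\beta^2$. Testing \eqref{eq3.2} with $\psi$ gives $\mu\alpha^2=c+Y^2$. By \eqref{eq3.3}, $\psi^2\Delta h$ is integrable. From these relations we get
\begin{gather*}
D:=-[\Delta h]=Y^2-\tau\alpha^2,\qquad Z^2:=[|X|^2]=Y^2-4t\tau\alpha^2,\\
P:=[|\nabla h|^2]=\beta^2+t^2\alpha^2.
\end{gather*}

\begin{prop}\label{prop3.2}
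Assume that $c\gs Y$ and $\gamma=mt\mu$. Then
\begin{equation}\label{eq3.6}
\begin{split}
\frac{\gamma\alpha^2(\alpha^2-\ell^2)-\ell^2P}m+\frac{D^2}n\ls{}&\Big(c+\frac{2D}n\Big)Z+\frac{2\tau}m\alpha^2\beta\\
&+\frac mn\Big(c+Y^2+\frac P{mt}\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
In \eqref{eq3.4} take $\eta=(s-1/j)_+$ and put $e=\nabla\eta$. Then $|e|\ls1$ and $K\eta^2\ls\ell^2/m$. Let $I_j$ be the sum of the first three terms on the left, and $J_j$ the sum of the other two. By dominated convergence,
\begin{equation}\label{eq3.7}
I_j+J_j\to c\zeta,\qquad\text{where}\quad\zeta:=-[s^{-1}\ip X{\nabla s}]\ls Z.
\end{equation}

To estimate $I_j$, let $T=\xi\odot e-\frac\eta m\,a\otimes a$, where $\xi\odot e=\frac12(\xi\otimes e+e\otimes\xi)$. Since $t\mu=\gamma/m$, we have $I_j=\gamma\big(\Gamma(v)+2[\eta\ip{H_v}T]\big)$. Expanding,
$$\frac{(\eta\Delta v+\tr T)^2}n-|T|^2=\frac{\eta^2Q^2}m-\frac{2\eta}m\ip{Q\xi-\ip a\xi a}{e}-\Big(|\xi\odot e|^2-\frac{\ip\xi e^2}n\Big).$$
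The last bracket equals $\frac12|\xi|^2|e|^2+(\frac12-\frac1n)\ip\xi e^2\ls\frac mn|\xi|^2$. The vector $Q\xi-\ip a\xi a=\frac\tau\gamma(Qb-\ip aba)$ has length at most $\frac\tau\gamma Q|b|$. With $E_j=[\eta^2Q^2]^{1/2}$, Lemma \ref{lem2.1}(ii) therefore gives
$$I_j\gs\frac{\gamma E_j^2-2\tau\beta E_j}m-\frac mn\gamma[|\xi|^2]-\frac{\ell^2}m\gamma\alpha^2.$$
Because $[s^{-2}]=1$, we have $\lim E_j\gs\alpha^2$. The function $\gamma E^2-2\tau\beta E$ increases for $E\gs\alpha^2$, since $\gamma\alpha^2\gs c\gs\beta$. Thus
\begin{equation}\label{eq3.8}
\liminf I_j\gs\frac{\gamma\alpha^2(\alpha^2-\ell^2)-2\tau\alpha^2\beta}m-\frac mn\gamma[|\xi|^2].
\end{equation}

To estimate $J_j$, use Lemma \ref{lem2.1}(ii) with $T=-X\odot e$, followed by the Cauchy--Schwarz inequality:
$$J_j\gs\frac1n\big[s^{-1}(\eta\Delta h-\ip Xe)\big]^2-Z^2-\frac{\ell^2}mP.$$
The first term tends to $(D-\zeta)^2/n$. The function $\zeta\mapsto(D-\zeta)^2/n-c\zeta$ is nonincreasing for $\zeta\ls Z$, because $D\gs0$ and $Z\ls Y\ls c$. Hence
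\begin{equation}\label{eq3.9}
\liminf J_j-c\zeta\gs\frac{D^2}n-\Big(c+\frac{2D}n\Big)Z-\frac mnZ^2-\frac{\ell^2}mP.
\end{equation}

Finally, $[\ip a{\nabla h}]=t\alpha^2$, and so
$$Z^2+\gamma[|\xi|^2]=Y^2+(\gamma-2t\tau)\alpha^2+\frac{\tau^2}\gamma P=c+Y^2+\frac\mu\gamma P.$$
Adding \eqref{eq3.8} and \eqref{eq3.9}, and using \eqref{eq3.7}, we obtain \eqref{eq3.6}.
\end{proof}

\section{Gradient estimates for harmonic functions}

Theorem \ref{thm1.2} is a consequence of the following Hardy type inequality.

\begin{thm}\label{thm4.1}
Let $\psi\in\mathscr H$ with $\|\psi a\|_2>0$. Define $\vartheta\in[0,\pi/2)$ by $\cos\vartheta=\|\psi a\|_2/(2\|\nabla\psi\|_2)$. Then
$$\|\psi\nabla\log u\|_2\ls\Big(R\sqrt{(n-1)K}+n\,\frac\vartheta{\sin\vartheta}\Big)\,\|\psi/s\|_2.$$
\end{thm}

\begin{proof}
\emph{Step 1. The comparison function.}
Define $\Theta$ on $[0,1]$ by $\Theta(\cos\vartheta)=\vartheta/\sin\vartheta$. This function is smooth and decreasing, $\Theta(1)=1$, and
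$$q\Theta(q)-(1-q^2)\Theta'(q)=1.$$
We also have the Cusa--Huygens inequality $\Theta(q)\gs3/(2+q)$. It holds because the derivative of $\vartheta-\frac{3\sin\vartheta}{2+\cos\vartheta}$ is $\big(\frac{1-\cos\vartheta}{2+\cos\vartheta}\big)^2$. Consequently
$$\kappa_0:=-\frac{q\Theta'}\Theta=\frac q{1-q^2}\Big(\frac1\Theta-q\Big)\ls\frac{2q}{3(1+q)}\ls\frac13.$$

Since $(1-\frac3{4m})^2\ls e^{-3/(2m)}<(1+\frac3{2n})^{-1}$, every sufficiently small $\ep>0$ satisfies
\begin{equation}\label{eq4.1}
\ep<\frac1{40}\qquad\text{and}\qquad\Big(1-\frac3{4m}\Big)^2\Big(\frac14+\frac3{8n}+\ep\Big)<\frac14.
\end{equation}
Fix such an $\ep$. Let $\delta=0$ if $n<3$ and $\delta=\frac12$ if $n\gs3$, and put
$$f(q)=n\Theta(q)-\delta q,\qquad k(q)=\ep-qf'(q)>0,\qquad\kappa=k/f.$$
Then $f$ is decreasing, $f\gs n-\delta\gs\max\{2,m+\frac12\}$, and
\begin{equation}\label{eq4.2}
qf+\frac{1-q^2}q\,k=n+\delta(1-2q^2)+\ep\,\frac{1-q^2}q.
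\end{equation}
From $k=\kappa_0f+\delta q(1+\kappa_0)+\ep$ we get
\begin{equation}\label{eq4.3}
\kappa\ls\frac{2q}{3(1+q)}+\frac{4\delta q}{3(n-\delta)}+\frac\ep2.
\end{equation}
The right side is largest at $q=1$, which gives
\begin{equation}\label{eq4.4}
\kappa<1\qquad\text{and}\qquad\frac\kappa{1+\kappa}\ls\frac14+\frac3{8n}+\ep.
\end{equation}

\emph{Step 2. An extremal function.}
For $\psi\in\mathscr H$ with $\|\psi a\|_2>0$, set
$$\alpha=\frac{\|\psi a\|_2}{\|\psi/s\|_2},\qquad q=\frac{\|\psi a\|_2}{2\|\nabla\psi\|_2}\in(0,1],\qquad\mathscr J(\psi)=\alpha-f(q)+\ep\log q.$$
It suffices to prove $\mathscr J\ls\ell$, since we may then let $\ep\to0$. Suppose instead that $\sup\mathscr J>\ell$.

Take a maximizing sequence with $\|\psi_j/s\|_2=1$. The numbers $\alpha_j$ are at most $R\sup_B|a|$, and eventually larger than $2$. The logarithmic term keeps $q_j$ away from zero, so the sequence is bounded in $\mathscr H$. By (a), a subsequence converges weakly in $\mathscr H$ and strongly in $L^2$. In the limit $\|\psi a\|_2$ is preserved, while $\|\psi/s\|_2$ and $\|\nabla\psi\|_2$ do not increase. As $\mathscr J$ is increasing in $\alpha$ and in $q$, the limit is a maximizer. Taking its absolute value and normalizing, we obtain a maximizer $\psi\gs0$ with $\|\psi/s\|_2=1$.

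From now on $\alpha,q,f,k,\kappa$ denote the values at this $\psi$. Put $Y=\alpha/q$ and $\omega=k/\alpha$. Then
\begin{equation}\label{eq4.5}
\alpha>\ell+f,\qquad0<\omega\ls\kappa.
\end{equation}
The first variation of $\mathscr J$ is $\alpha\,d\log\alpha+k\,d\log q$. Its vanishing means that
$$\frac{\alpha+k}{\alpha^2}\int Q\psi\varphi-\alpha\int\frac{\psi\varphi}{s^2}-\frac{4k}{Y^2}\int\ip{\nabla\psi}{\nabla\varphi}=0\qquad\text{for all }\varphi\in\mathscr H.$$
This is equation \eqref{eq3.2}, with
$$\mu=\frac{1+\omega}{\omega q^2}>1,\qquad c=\frac{Y^2}\omega\gs Y.$$

The condition $\gamma=mt\mu$ reads $mt-1+(1-t)^2/\mu=0$. The left side is nonnegative at $t=1/m$. It is negative at $t=3/(4m)$, by $1/\mu\ls\kappa/(1+\kappa)$, \eqref{eq4.4} and \eqref{eq4.1}. We fix a root
\begin{equation}\label{eq4.6}
\frac3{4m}\ls t\ls\frac1m.
\end{equation}

\emph{Step 3. Applying the Bochner type formula.}
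Put $\Pi=P/Y^2=1-q^2+t^2q^2$. Note that
$$\gamma\alpha^2/c=1+\omega(1-\tau^2q^2),\qquad1-\tau^2q^2+\Pi=2(1-\tau q^2).$$
Multiplying \eqref{eq3.6} by $n/(cY)$, we find
\begin{equation}\label{eq4.7}
\begin{split}
\frac{nq}mA+\frac kq(1-\tau q^2)^2\ls{}&\big(n+2\omega(1-\tau q^2)\big)\sqrt{1-4t\tau q^2}\\
&+\frac{2n\tau}m\,\omega q^2\sqrt{1-q^2}+\frac{mq}\alpha\Big(1+\omega+\frac{\omega\Pi}{mt}\Big),
\end{split}
\end{equation}
where
$$A=(\alpha-\ell)\Big(1+\frac\ell\alpha\Big)+k(1-\tau^2q^2)-\frac{2\ell^2}{\alpha^2}\,k(1-\tau q^2).$$

We claim that $2\kappa(1-\tau q^2)\ls1$. For $n<3$ this is clear from \eqref{eq4.3}. For $n\gs3$ we have $\tau\gs\frac12$ and $\kappa\ls\frac13+\frac{4q}{15}+\frac\ep2$. Since $q(2-q^2)\ls\frac98$, it follows that $\kappa(2-q^2)\ls\frac{29}{30}+\ep<1$.

By the claim and \eqref{eq4.5}, $A\gs f+k(1-\tau^2q^2)$. Also $1-\tau^2q^2\gs\Pi$, and
$$q(1-\tau^2q^2)+\frac{(1-\tau q^2)^2}q=\frac{1-q^2}q+2tq.$$
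Writing $\frac nm=1+\frac1m$, we see that the left side of \eqref{eq4.7} is at least
\begin{equation}\label{eq4.8}
qf+\frac{1-q^2}q\,k+2tf\kappa q+\frac{fq}m(1+\kappa\Pi).
\end{equation}

On the right side of \eqref{eq4.7} we use \eqref{eq4.5} and the inequalities
\begin{gather*}
\sqrt{1-4t\tau q^2}\ls1-2t\tau q^2,\qquad 1+\frac\Pi{mt}\ls\Pi+\frac1{mt},\\
2(1-\tau q^2)+\frac{2n\tau}mq^2\sqrt{1-q^2}\ls2+\frac{\tau q}m.
\end{gather*}
That side is then at most
\begin{equation}\label{eq4.9}
n-2nt\tau q^2+2\kappa+\Big(\frac\tau m+\frac1{tf}\Big)\kappa q+\frac{mq}f(1+\kappa\Pi).
\end{equation}
By \eqref{eq4.6} and $f\gs m+\frac12$,
$$2tf-\frac\tau m-\frac1{tf}\gs\frac32+\frac3{4m}-\frac1m\Big(1-\frac3{4m}\Big)-\frac43=\frac16-\frac1{4m}+\frac3{4m^2}>0.$$
Comparing \eqref{eq4.8} with \eqref{eq4.9}, and using \eqref{eq4.2} and $f>m$, we conclude that
\begin{equation}\label{eq4.10}
\delta(1-2q^2)+\ep(1-q^2)+2nt\tau q^2+\Big(\frac fm-\frac mf\Big)q\ls2\kappa.
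\end{equation}

\emph{Step 4. The contradiction.}
Let $n\gs3$. Then $t\ls\frac12$, and \eqref{eq4.6} gives
$$2nt\tau\gs\frac32\Big(1+\frac1m\Big)\Big(1-\frac3{4m}\Big)\gs\frac{45}{32}>\frac75.$$
Moreover $\frac fm-\frac mf\gs2(1-\frac mf)\gs\frac1{n-\delta}$, and $\frac{4q}{1+q}\ls1+q$. So \eqref{eq4.10} and \eqref{eq4.3} imply
$$\frac12+\frac25q^2\ls\frac{1+q}3+\frac q{3(n-\delta)}+\ep\ls\frac13+\frac7{15}q+\ep.$$
But $\frac16-\frac7{15}q+\frac25q^2\gs\frac{11}{360}>\ep$ for all $q$, a contradiction.

Let $2\ls n<3$. Then $\frac fm\gs\frac9{2(2+q)}\gs\frac32$, and hence
$$\frac fm-\frac mf-\frac4{3(1+q)}\gs\frac9{2(2+q)}-\frac23-\frac4{3(1+q)}=\frac{3+7q-4q^2}{6(1+q)(2+q)}\gs\frac1{12}.$$
Now \eqref{eq4.10} and \eqref{eq4.3} give $q/12\ls\ep q^2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $\overline{B_p(R)}\subset\Omega$. Since $\vartheta/\sin\vartheta\ls\pi/2$, Theorem \ref{thm4.1} gives
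$$\int Q\psi^2\ls\Big(\ell+\frac{\pi n}2\Big)^2\int\frac{\psi^2}{s^2}\qquad\text{for all }\psi\in Lip_0(B_p(R)).$$
No derivative of $\psi$ occurs here, so
$$|\nabla\log u|(x)\ls\frac{R\sqrt{(n-1)K}+\pi n/2}{R-|px|}\qquad\text{for almost all }x\in B_p(R).$$
Outside one null set, this holds for all admissible pairs $(p,R)$ with $p$ in a countable dense set and $R$ rational. Letting $p\to x$ and $R\to{\rm dist}(x,M\setminus\Omega)$ gives \eqref{eq1.2}.
\end{proof}

\section{Lower bounds for the constant}

Both constructions start from metrics of the form
\begin{equation}\label{eq5.1}
g=dy^2+F(x,y)^2dx^2+f(y)^2g_{\Sp^{n-2}},\qquad0\ls y\ls\frac\pi{2\lambda},\quad x\in\R\big/\tfrac{2\pi}\lambda\mathbb Z.
\end{equation}
The choice $F=\cos\lambda y$, $f=\lambda^{-1}\sin\lambda y$ is the round sphere of radius $1/\lambda$. The Ricci tensor of \eqref{eq5.1} is diagonal, with eigenvalues
\begin{equation}\label{eq5.2}
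\begin{gathered}
Ric_x=-\frac{F_{yy}}F-(n-2)\frac{F_yf'}{Ff},\qquad Ric_y=-\frac{F_{yy}}F-(n-2)\frac{f''}f,\\
Ric_{\Sp}=-\frac{f''}f-\frac{F_yf'}{Ff}+(n-3)\frac{1-f'^2}{f^2}.
\end{gathered}
\end{equation}

\subsection{Optimality of $\pi/2$}
We use a sphere factor of large dimension to absorb the negative curvature of the base. This is a familiar device; see Wei \cite{wei}.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
By Theorem \ref{thm1.2}, it remains to show $\liminf C_n/n\gs\pi/2$. Fix $\ep\in(0,\frac1{10})$. In the $(x,y)$-plane, let $r$ be the distance to the origin and $\rho$ the distance to $(\frac12,0)$. Put $\rho_0=\frac12-2\ep$.

\emph{Step 1. The metrics.}
Let $b$ be a smooth nonincreasing function of $\rho$, equal to $1/\sin\ep$ for $\rho\ls\rho_0$ and to $1$ for $\rho\gs\frac12-\ep$. For large $n$, take in \eqref{eq5.1}
$$\lambda=n^{-1/4},\qquad F=b\cos\lambda y,\qquad f=\lambda^{-1}\sin\lambda y.$$
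As $b$ is a smooth function of $(x,y^2)$, this is a smooth metric on $\Sp^n$. We have $b_y\ls0$, so $-F_yf'/(Ff)\gs\lambda^2$. The quotient $F_{yy}/F$ is bounded independently of $n$, while $(n-2)\lambda^2\to\infty$. By \eqref{eq5.2}, $Ric>0$ for large $n$.

\emph{Step 2. The harmonic functions.}
Let $u_n$ be the harmonic function on $\Omega=\{\ep<r<4\}\subset\Sp^n$ that equals $1$ on $\{r=\ep\}$ and $0$ on $\{r=4\}$. For fixed smooth functions $\varphi,\zeta$ of $(x,y^2)$ we have, uniformly on $\overline\Omega$ as $n\to\infty$,
\begin{equation}\label{eq5.3}
\begin{split}
e^{-n\varphi}\Delta(e^{n\varphi}\zeta)={}&n^2\zeta\Big(\frac{\varphi_x^2}{b^2}+\varphi_y^2+\frac{\varphi_y}y+o(1)\Big)\\
&+n\Big(\frac{2\varphi_x\zeta_x}{b^2}+2\varphi_y\zeta_y+\frac{\zeta_y}y+o(1)\Big).
\end{split}
\end{equation}
Take $\varphi=\sigma\log(\ep/r)$. The first bracket is then at most $\sigma(\sigma-1)r^{-2}+o(1)$, with equality where $b=1$. For fixed $\sigma\in(0,1)$ and large $n$, the function $(\ep/r)^{\sigma n}$ is thus superharmonic, and it dominates $u_n$. Letting $\sigma\uparrow1$, we get
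\begin{equation}\label{eq5.4}
\limsup_{n\to\infty}\frac1n\log u_n(1+\ep,0)\ls\log\ep-\log(1+\ep).
\end{equation}

For a lower bound, let
$$\zeta=\nu\Big(1+\frac{y^2}{r^4}\Big)-\Big(\frac x{r^2}-1\Big)^2.$$
The equation $x/r^2=1$ describes the circle $\rho=\frac12$. So we can fix $\nu>0$ so small that the compact set $E=\{\zeta\gs0\}\cap\overline\Omega$ lies in $\{\rho>\frac12-\ep,\ r<4\}$. On $E$, the second bracket in \eqref{eq5.3} is $V_\sigma\zeta+o(1)$, where
$$V_\sigma=-2\sigma r^{-2}(x\partial_x+y\partial_y)+y^{-1}\partial_y.$$
One computes $V_1(x/r^2)=0$ and $V_1(y^2/r^4)=2r^{-4}$. Hence, for fixed $\sigma>1$ close to $1$ and large $n$, both brackets are positive on $E$. The maximum principle on $E$ gives $u_n\gs(\ep/r)^{\sigma n}\zeta/\max_E\zeta$. Since $\zeta(1,0)=\nu>0$, letting $\sigma\downarrow1$ yields
\begin{equation}\label{eq5.5}
\liminf_{n\to\infty}\frac1n\log u_n(1,0)\gs\log\ep.
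\end{equation}

The segment $\{1\ls x\ls1+\ep,\ y=0\}$ has length $\ep$. By \eqref{eq5.4} and \eqref{eq5.5}, it contains points $p_n$ with
$$\liminf_{n\to\infty}\frac{|\nabla\log u_n|(p_n)}n\gs\frac{\log(1+\ep)}\ep.$$

\emph{Step 3. The distance to the boundary.}
Let $W$ be the function
$$\arccos\frac{x-\frac12}{\max\{\rho,\rho_0\}},$$
truncated so as to take its values in $[\ep,\pi-\ep]$. For $\rho\gs\rho_0$ it is a truncated polar angle, so its Euclidean gradient has length at most $1/\rho_0$. For $\rho<\rho_0$ it depends only on $x$, and $|W_x|\ls1/(\rho_0\sin\ep)=b/\rho_0$. Thus $\rho_0W$ is $1$-Lipschitz for the metric $dy^2+b^2dx^2$, and so is $r$.

On $\overline\Omega$ we have $g\gs\cos^2(4\lambda)(dy^2+b^2dx^2)$. Moreover $W(p_n)=\ep$, while $W\gs\pi-\arcsin2\ep\gs\pi-3\ep$ on $\{r=\ep\}$. Therefore
$${\rm dist}(p_n,\partial\Omega)\gs\cos(4\lambda)\min\{\rho_0(\pi-4\ep),\,3-\ep\}.$$
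It follows that
$$\liminf_{n\to\infty}\frac{C_n}n\gs\Big(\frac12-2\ep\Big)(\pi-4\ep)\frac{\log(1+\ep)}\ep.$$
The right side tends to $\pi/2$ as $\ep\to0$.
\end{proof}

\subsection{Failure of the Euclidean estimate}
Here we perturb the Euclidean ball and compute a first variation. Sun, Wang and Wang \cite{sww} recently used that general strategy for Escobar's conjecture. Our perturbation concentrates along the segment from the center to the pole.

Write points of $\R^n$ as $z=(x,w)\in\R\times\R^{n-1}$, and put $y=|w|$, $r=|z|$ and $e=(1,0)$. Let $g_0$ be the Euclidean metric, $B$ its unit ball, and $d\theta$ the uniform probability measure on $\partial B$. Below, $\nabla$ and $\Delta$ refer to $g_0$. Set
$$P(z)=\frac{1-r^2}{|z-e|^n},\qquad\Phi(z)=\frac1{|\Sp^{n-1}|}\Big(\frac{n(r^{2-n}-1)}{n-2}-x(r^{-n}-1)\Big).$$
Green's representation formula gives, for $U\in C^\infty(\overline B)$,
\begin{equation}\label{eq5.6}
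\partial_xU(0)-nU(0)=-\frac n2\int_{\partial B}|\theta-e|^2U\,d\theta+\int_B\Phi\,\Delta U.
\end{equation}
The function $\frac{n(r^{2-n}-1)}{n-2}-r^{1-n}+r$ vanishes to third order at $r=1$, and $r-x=O(y^2)$ near $e$. Hence
\begin{equation}\label{eq5.7}
|\Phi(z)|\ls c\,|z-e|^3r^{1-n}.
\end{equation}
In this subsection $c,c_1,c_2$ denote positive constants depending only on $n$.

Let $g_\ep$, $\ep\gs0$, be a smooth family of metrics near $\overline B$ that starts at $g_0$. A dot denotes the derivative at $\ep=0$. For small $\ep$, the unit $g_\ep$-ball about $0$ is a smooth domain $\{r<\varrho_\ep(\theta)\}$, and
$$\dot\varrho(\theta)=-\frac12\int_0^1\dot g_{r\theta}(\theta,\theta)\,dr.$$
Let $P_\ep(z,\theta)$ be its Poisson kernel with respect to $d\theta$. Up to a smooth positive factor, this is the normal derivative of the Green function. So it is smooth in $(\ep,z,\theta)$ for $z$ near $0$. Put
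$$N(\ep)=\partial_x\log P_\ep(\cdot,e)\big|_{z=0},\qquad\text{so that}\quad N(0)=n.$$

\begin{lem}\label{lem5.1}
The number $\dot N$ depends linearly on $\dot g$. Suppose that
$$\dot g=2\omega\,(dx^2+dy^2)+2\varphi\,y^2g_{\Sp^{n-2}},$$
where $\omega$ and $\varphi$ are smooth functions of $(x,y^2)$ that agree at $y=0$. Then
\begin{equation}\label{eq5.8}
\dot N=n\int_{\partial B}|\theta-e|^{2-n}\int_0^1\omega(r\theta)\,dr\,d\theta-(n-2)\int_B\Phi\ip{\nabla\varphi}{\nabla P}.
\end{equation}
\end{lem}

\begin{proof}
For $t<1$, let $U_\ep$ be the $g_\ep$-harmonic function that takes the value $P(t\theta)$ at the boundary point $\varrho_\ep(\theta)\theta$. Thus $U_0(z)=P(tz)$. As $t\uparrow1$, the measures $P(t\theta)d\theta$ converge to the unit mass at $e$. By the smoothness of the kernel,
$$\dot N=\lim_{t\uparrow1}\big(\partial_x\dot U(0)-n\dot U(0)\big).$$
The function $\dot U$ solves a Dirichlet problem on $B$ whose data are linear in $\dot g$. This proves the first assertion.

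In the stated case, since $U_0$ depends only on $(x,y)$, the problem is
$$\Delta\dot U=-(n-2)\ip{\nabla\varphi}{\nabla U_0}\ \text{ in }B,\qquad\dot U=\partial_rU_0\int_0^1\omega(r\theta)\,dr\ \text{ on }\partial B.$$
Insert this in \eqref{eq5.6}. We have $|\nabla U_0|\ls c|z-e|^{-n}$ uniformly in $t$, and $\partial_rP=-2|\theta-e|^{-n}$ on $\partial B\setminus\{e\}$. By \eqref{eq5.7} and dominated convergence, we obtain \eqref{eq5.8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Let $\chi\in C_c^\infty((0,\frac12))$ be nonzero with $0\ls\chi\ls1$, and let $0<\delta<\frac14$. Both will be chosen at the end. We write $C$ for constants that depend on $n$ and $\chi$ but not on $\delta$. Fix a smooth function $0\ls\chi_0\ls1$ with $\chi_0(y)=1$ for $y\ls\frac14$ and $\chi_0(y)=0$ for $y\gs\frac12$. Put
$$\rho=\sqrt{y^2+\delta^2},\qquad\omega_0=\rho^{-1}-\log\rho,\qquad\omega=\chi(x)^4\chi_0(y)\,\omega_0.$$
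Then $\omega\gs0$, and its support is a compact subset of $B\setminus\{0\}$ that does not depend on $\delta$.

\emph{Step 1. The metrics.}
We claim that there are constants $L=L(n)>0$ and $\Lambda=\Lambda(n,\chi)>1$ such that
\begin{equation}\label{eq5.9}
-(\Delta\omega)g_0-(n-2)\nabla^2\omega\gs-(\Lambda-1)g_0-L\rho^{-3}|dw|^2.
\end{equation}
For $y\gs\frac14$ the left side is bounded independently of $\delta$. For $y\ls\frac14$ we have $|\nabla^j\omega_0|\ls c\rho^{-1-j}$ for $j=0,1,2$. Since $n\gs4$, we also have
$$-\Delta\omega_0=\frac{n-1}{\rho^3}-\frac{3y^2}{\rho^5}+\frac{n-1}{\rho^2}-\frac{2y^2}{\rho^4}\gs\frac1{\rho^2}.$$
So on a unit vector $(V_1,V')\in\R\times\R^{n-1}$, the left side of \eqref{eq5.9} is at least
$$\frac{\chi^4}{\rho^2}-C\frac{\chi^2}\rho-C\frac{\chi^3}{\rho^2}|V'|-\frac c{\rho^3}|V'|^2\gs\frac{\chi^4}{\rho^2}-(C+C^2)\frac{\chi^2}\rho-\frac{c+1}{\rho^3}|V'|^2.$$
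The sum of the first two terms on the right is bounded below independently of $\delta$. This proves the claim.

For small $\ep>0$, let $\bar g_\ep$ be the metric \eqref{eq5.1} with $\lambda^2=\ep\Lambda$, $F=\cos\lambda y$, and
$$f(y)=\frac{y+\ep L\operatorname{arsinh}(y/\delta)}{1+\ep L/\delta}\qquad\text{for }y\ls2.$$
This function is odd, is concave for $y\gs0$, and has $f'(0)=1$. Continue it to a smooth concave function that is constant for $y\gs3$. Then $\bar g_\ep$ is a smooth metric on $\Sp^n$, and it has positive Ricci curvature by \eqref{eq5.2}. On $\overline B$, the same formulas give, as $\ep\to0$ with $\delta$ and $\chi$ fixed,
$$Ric(\bar g_\ep)\gs\ep\big(\Lambda g_0+L\rho^{-3}|dw|^2\big)-O(\ep^2).$$

Set $g_\ep=e^{2\ep\omega}\bar g_\ep$. The conformal factor changes the Ricci tensor only on the support of $\omega$. There the change is $\ep$ times the left side of \eqref{eq5.9}, up to $O(\ep^2)$. Hence $Ric(g_\ep)>0$ on $\Sp^n$ for all small $\ep>0$.

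\emph{Step 2. The first variation.}
Near $\overline B$ the family $g_\ep$ is smooth up to $\ep=0$, and
$$\dot g=2\omega(dx^2+dy^2)+2(\omega+\varphi_1)y^2g_{\Sp^{n-2}}-\Lambda y^2dx^2,$$
where $\varphi_1=L\big(y^{-1}\operatorname{arsinh}(y/\delta)-\delta^{-1}\big)$. The last term of $\dot g$ does not depend on $\delta$, so its contribution to $\dot N$ is at least $-C$. To the other two terms we apply \eqref{eq5.8}.

Let $x_0=\min\operatorname{supp}\chi$ and $\delta<x_0/2$. If $x\gs x_0$ and $\delta\ls y\ls x_0/2$, then $r\ls2x$, $|z/r-e|\ls y/x$ and $\omega\gs\chi^4/(2y)$. The volume element is a constant multiple of $y^{n-2}dx\,dy$. So the first term of \eqref{eq5.8} is
$$\frac n{|\Sp^{n-1}|}\int_B\Big|\frac zr-e\Big|^{2-n}r^{1-n}\omega\gs c_1\log\frac{x_0}{2\delta}\int\frac{\chi^4}x\,dx.$$

Next, $|\nabla\omega|\ls Cy^{-2}$, and $y^{-2}$ is integrable on $B$ because $n\gs4$. Thus $\big|\int_B\Phi\ip{\nabla\omega}{\nabla P}\big|\ls C$.

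Finally, $|\varphi_1'|\ls c\,y^{-2}\log\frac1\delta$ on $B$. Write $\partial_yP=yG$, where $G$ is smooth on $\overline B\setminus\{e\}$ and $|G|\ls c|z-e|^{-n-1}$. Then $\Phi\ip{\nabla\varphi_1}{\nabla P}=\Phi Gy\varphi_1'$. For $r\gs\frac12$, \eqref{eq5.7} bounds this by $c|z-e|^{2-n}y^{-1}\log\frac1\delta$. For $r<\frac12$, the leading part is a constant multiple of $xr^{-n}y\varphi_1'$, which is odd in $x$ and integrates to zero. The remainder is bounded by $c\,r^{2-n}y^{-1}\log\frac1\delta$. Both bounds are integrable, so
$$(n-2)\Big|\int_B\Phi\ip{\nabla\varphi_1}{\nabla P}\Big|\ls c_2\log\frac1\delta.$$

Altogether,
$$\dot N\gs\Big(c_1\int\frac{\chi^4}x\,dx-c_2\Big)\log\frac1\delta-C.$$
Since $\int_0^{1/2}dx/x=\infty$, we can choose $\chi$ so that the bracket is positive. We then choose $\delta$ so small that $\dot N>0$. For small $\ep>0$, the function $u=P_\ep(\cdot,e)$ is positive and harmonic on the unit $g_\ep$-ball about $p=0$. As $g_\ep=g_0$ at $p$, we have $|\nabla\log u|(p)\gs N(\ep)>n$.
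\end{proof}

\begin{thebibliography}{99}

\bibitem{ams} L. Ambrosio, A. Mondino, G. Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. 26 (2016).

\bibitem{adt} M. Arnaudon, B. K. Driver, A. Thalmaier, \emph{Gradient estimates for positive harmonic functions by stochastic analysis}, Stochastic Process. Appl. 117 (2007).

\bibitem{cy75} S. Y. Cheng, S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{eks} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem{gi} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{gt} N. Gigli, L. Tamanini, \emph{Second order differentiation formula on compact $RCD^*(K,N)$ spaces}, arXiv:1701.03932.

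\bibitem{hk} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem{han} B.-X. Han, \emph{Ricci tensor on $RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018); arXiv:1412.0441.

\bibitem{hxy} Q. Hu, G. Xu, C. Yu, \emph{The rigidity and stability of gradient estimates}, arXiv:2208.02944.

\bibitem{hy} Q. Hu, C. Yu, \emph{Some aspects of Cheng--Yau gradient estimates}, arXiv:2511.19042.

\bibitem{hx} B. Hua, C. Xia, \emph{A note on local gradient estimate on Alexandrov spaces}, Tohoku Math. J. 66 (2014).

\bibitem{j14} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).

\bibitem{jky} R. Jiang, P. Koskela, D. Yang, \emph{Isoperimetric inequality via Lipschitz regularity of Cheeger-harmonic functions}, J. Math. Pures Appl. 101 (2014).

\bibitem{kms} K. Kuwae, Y. Machigashira, T. Shioya, \emph{Sobolev spaces, Laplacian, and heat kernel on Alexandrov spaces}, Math. Z. 238 (2001).

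\bibitem{le} C. L\'eonard, \emph{On the convexity of the entropy along entropic interpolations}, in: Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.

\bibitem{lw} P. Li, J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. 62 (2002).

\bibitem{mn} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).

\bibitem{mu} O. Munteanu, \emph{On the gradient estimate of Cheng and Yau}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{pet} A. Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. 4 (2011).

\bibitem{sa} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{st} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces II, III}, Osaka J. Math. 32 (1995); J. Math. Pures Appl. 75 (1996).

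\bibitem{sww} J. Sun, L. Wang, T. Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{wei} G. Wei, \emph{Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups}, Bull. Amer. Math. Soc. 19 (1988).

\bibitem{xu} G. Xu, \emph{The growth rate of harmonic functions}, arXiv:1912.02627.

\bibitem{y75} S. T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{zz10} H.-C. Zhang, X.-P. Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. 18 (2010).

\bibitem{zz12} H.-C. Zhang, X.-P. Zhu, \emph{Yau's gradient estimates on Alexandrov spaces}, J. Differential Geom. 91 (2012); arXiv:1012.4233.

\bibitem{zz16} H.-C. Zhang, X.-P. Zhu, \emph{Local Li--Yau's estimates on $RCD^*(K,N)$ metric measure spaces}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1602.05347.

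\end{thebibliography}

\end{document}
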